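# The 1/d Expansion for k-Core Percolation to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mean-field theory the $k$-core transition, $k\ge3$, is hybrid: the order parameter jumps at the point where the susceptibility diverges. Harris and Schwarz found, by a formal calculation, that this coincidence persists on the hypercubic lattice through order $1/d^3$. We prove it to all orders, with error bounds, for the culling process on $\mathbb Z^d$ run for any sufficiently large polynomial number of rounds. The threshold has a complete asymptotic expansion in $1/d$. With an accuracy better than any power of $1/d$, this one threshold locates the jump of the density, its square-root singularity, and the divergences of the susceptibility and of the culling time.

## I. INTRODUCTION

A grain in a jammed packing, or a blocked spin in a kinetically constrained glass model, is held in place only if enough of its neighbors are held in place too. The simplest model of such mutual support is $k$-core percolation [1,2].

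Let $z=2d$ and $s=1/z$. Occupy each bond of $\mathbb Z^d$ independently with probability $p=1-e^{-cs}$, so that the mean degree is $c+O(s)$. Initially every site is present. In each round of culling we remove all sites that have fewer than $k$ occupied bonds to present sites. Let $\nu_t(x)$ indicate that $x$ is present after $t$ rounds, and put
$$\theta_t=E\,\nu_t(0),\qquad \chi_t=p\,\frac{d\theta_t}{dp},\qquad S_t=\sum_x{\rm Cov}\big(\nu_t(0),\nu_t(x)\big).$$
By Russo's formula, the susceptibility $\chi_t$ is the mean number of occupied bonds whose individual deletion would change $\nu_t(0)$.

On trees and random graphs the final density jumps for $k\ge3$ and has a square-root singularity above the jump [1,3]. The susceptibilities [2,4] and the duration of the culling [5] diverge at the same point. Harris and Schwarz [6] asked whether this survives in finite dimensions. They summed the corrections from squares and hexagons and found that the singularities of the equation of state and of the susceptibility agree through order $1/d^3$. They suggested that a Ward identity might give agreement to all orders.

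Later work left the meaning of this series in doubt. Simulations in four [7] and two [8] dimensions found continuous or ordinary first-order transitions, although Ref. [7] saw signs of a hybrid point at the end of a metastable branch. Rizzo [9] identified the most divergent diagrams at each loop order with those of a spinodal in a random field. He argued from this that the hybrid transition is avoided beyond perturbation theory. For ordinary percolation the $1/d$ series is known to be asymptotic [10]. We know of no such result for the $k$-core.

Here we prove the coincidence to all orders and identify what the series describes. Let $\psi_j(u)$ be the probability that a Poisson variable of mean $u$ is at least $j$. Let $c_B$ be the minimum of $u/\psi_{k-1}(u)$, attained at $u_B$, and set
$$\theta_B=\psi_k(u_B),\qquad A=\frac{u_B^2}{k-1}\sqrt{\frac{2}{c_B^3(u_B-k+2)}},\qquad A'=\pi\sqrt{\frac{2c_B}{u_B-k+2}}.$$

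**Theorem.** *Fix $k\ge3$. There are $\epsilon_0>0$ and numbers $c_*(d)$, with an asymptotic expansion $c_*(d)\sim c_B+\sum_{n\ge1}c_ns^n$ to all orders, that have the following property. Fix any integers $N'\ge N\ge1$, write $\epsilon=c-c_*(d)$, and let $d\to\infty$. Then (a)–(c) hold uniformly for $z^N\le t\le z^{N'}$, and (d) holds as well.*

*(a) If $\epsilon\le-s^N$, then $\theta_t\to0$.*

*(b) If $s^N\le\epsilon\le\epsilon_0$, then*
$$\theta_t=\Theta(s,\sqrt\epsilon)+O(s^N).$$
*Here $\Theta$ is real analytic, depends only on $k,N,N'$, and satisfies $\Theta(0,w)=\theta_B+Aw+O(w^2)$.*

*(c) If $s^N\ll\epsilon\ll1$, then the averages over the window $[c,c+s^N]$ satisfy*
$$\overline{\chi_t}=(1+o(1))\frac{c_BA}{2\sqrt\epsilon},\qquad \overline{S_t}\ge(1-o(1))\frac{c_BA^2}{2\epsilon}.$$

*(d) If $s^N\le-\epsilon\ll1$, the density first falls below $\theta_B/2$ at round $(1+o(1))A'|\epsilon|^{-1/2}$.*

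At these times the neighborhood that determines $\nu_t(0)$ is far from being a tree. The theorem does not assert a jump at $t=\infty$ for fixed $d$. We return to this distinction in Sec. VIII.

Section II recalls the Bethe lattice solution and fixes notation. Section III constructs the loop corrections, and Sec. IV expands and solves the corrected equation. Section V shows that the lattice obeys this equation. Section VI treats the susceptibilities, and Secs. VII and VIII interpret the result. Three lemmas are proved in the appendices.

## II. BETHE LATTICE EQUATION OF STATE

The *lifetime* of a site is the last time at which it is present. A site is *supported* if its threshold is lowered to $k-1$, as if it had an extra permanent neighbor. It is *pinned* if it is never removed.

On a tree with $z\to\infty$, the probability that a supported root is present at time $t$ obeys
$$\lambda_t=F(c,\lambda_{t-1}),\qquad F(c,\lambda)=\psi_{k-1}(c\lambda).$$
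The density is $\psi_k(c\lambda_{t-1})$.

The function $\psi_{k-1}-u\psi_{k-1}'$ vanishes at zero, decreases up to $u=k-2$, and then increases to 1. Hence $u_B$ is unique and exceeds $k-2$. With $\lambda_B=u_B/c_B$, we have $F(c_B,\lambda)<\lambda$ for all positive $\lambda\ne\lambda_B$. Near this point,
$$\lambda-F=\alpha_2(\lambda-\lambda_B)^2-\alpha_1(c-c_B)+\cdots,\qquad \alpha_1=\frac{u_B}{c_B^2},\quad \alpha_2=\frac{c_B(u_B-k+2)}{2u_B}.\tag{1}$$
The amplitudes in the theorem are $A=\frac{u_B}{k-1}\sqrt{\alpha_1/\alpha_2}$ and $A'=\pi/\sqrt{\alpha_1\alpha_2}$.

For the rest of the paper, $c$ lies near $c_B$ and $d$ is large. Fix an integer $M\ge2$ and a number $0<a<\theta_B/2$, and put
$$T=z^M,\qquad \eta=s^{3M},\qquad L=6M,\qquad \delta=s^K/(T+1).$$
The integer $K$ will be chosen large in terms of $M$. We then fix an even integer $\ell$ such that $z^4\delta^{-1}s^{\ell/4}\le s^K$ for large $d$.

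Constants $C$, and numbers called bounded, may depend on these choices but not on $d$, $t$ or $c$. The symbol $\gamma_j$ denotes a sequence, independent of $d$, that decays faster than every exponential. It may change from line to line.

For $t\le T$ we can replace $\mathbb Z^d$ by the torus of side $10T$, which has $V=e^{O(d\log d)}$ sites. Let $D$ be the simple random walk kernel. For fixed even $n$ we have the standard bound
$$\max_yD^j(x,y)\le C_ns^{n/2}\qquad(j\ge n).\tag{2}$$

## III. PERTURBATIVE CORRECTIONS TO F

As in Ref. [6], we add the contribution of a collision on the lattice and subtract its counterpart on the tree. We arrange this subtraction so that it can be iterated.

### A. Patches and diagrams

A *patch* $\pi$ consists of a root, a finite set of interior sites, and a prescribed state for every bond touching the interior. Its boundary $\partial\pi$ is the set of non-interior endpoints of its occupied bonds. Its size $|\pi|$ counts interior and boundary sites. The trivial patch $y$ has empty interior, root $y$, and boundary $\{y\}$.

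In one *growth step* the boundary joins the interior. Its unprescribed bonds are drawn afresh, at a reference value $\bar c$ of $c$. We write $\pi^{+j}$ for the result of $j$ steps and call $y^{+j}$ a *ball* of depth $j$. For a bond configuration $\omega$, let $\omega^\pi$ be $\omega$ overwritten by $\pi$.

For fixed $\omega$, let $\langle\pi\rangle$ be the law of the lifetime of the supported root in $\omega^{\pi^{+\ell}}$. The only randomness here is the additional growth. Our local order parameter is
$$U_t(y)=\langle y\rangle(\text{lifetime}\ge t).$$
It is increasing in $\omega$, and it equals 1 for $t\le0$.

A *diagram* $G$ is a finite connected rooted graph in which some pendant vertices $b$ are *inputs*, with lattice positions $x_b$. The inputs have independent prescribed lifetimes and the other vertices are culled. The law of the root's lifetime is multilinear in the input laws $\mu_b$, and we denote it by $G(\mu_b)$.

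A removal of the root by time $t$ is certified by an acyclic family of earlier removals. Each vertex in that family has a deadline $t-j$, where $j$ is the length of its longest directed path to the root. This has two consequences:

- The state of the root at time $t$ involves input $b$ only at times $t-j$, where $j$ is the length of a self-avoiding path from $b$ to the root.
- The rule giving this state does not depend on $t$ once $t\ge|G|$.

### B. The expansion

Given $\pi$, let $\pi'=\pi^{+1}$ and $\pi''=\pi^{+(\ell+1)}$. For $b\in\partial\pi'$, let $\beta_b$ be independent balls of depth $\ell$ rooted at $b$.

Let $\mathcal S$ be the event that each $b$ has only one bond in $\pi'$. On $\mathcal S$, the patch $\pi'$ is a diagram with inputs $\partial\pi'$. Let $\mathcal C$ be the collision event: $\mathcal S$ fails, or some $\beta_b$ meets another ball or the interior of $\pi'$. We couple the growth so that $\pi''$ is the union of $\pi'$ and the balls whenever $\mathcal C$ does not occur.

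Define signed laws by $\mathcal D_0=0$ and
$$\mathcal D_{i+1}(\pi)=E\Big[1_{\mathcal S}\,\pi'(\langle b\rangle)+1_{\mathcal C}\,\mathcal D_i(\pi'')-1_{\mathcal S\cap\mathcal C}\,\pi'\big(\mathcal D_i(\beta_b)\big)\Big].\tag{3}$$
Let $\Phi_t[U](y)$ be the mass that $\mathcal D_L(y)$ gives to lifetimes at least $t$. It depends on $\omega$ only through $U$. We write $U^*$ and $\Phi^*$ for the corresponding quantities when the root $y$ is not supported. The inputs of $\Phi^*$ are still $U$.

All the randomness in (3) can be taken from one branching random walk $\mathcal T$. It starts at $y$, has Poisson($\bar c$) offspring, and has depth $R=L(\ell+1)$. Each boundary site is represented by a particle, whose children supply its fresh bonds. Children that land in the interior are discarded. If several land on the same new site, the first represents it. This construction gives the coupling required above. The total size $|\mathcal T|$ has all exponential moments.

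Substituting a diagram for an input gives another diagram. Indeed, the connecting bond supplies the support for as long as that input matters. Thus $\Phi_t$ is the expectation of a signed sum of diagrams, with the following features.

- Each diagram has at most $|\mathcal T|$ vertices. Its inputs sit at particles of generations $1,\dots,R$, and its edges map to lattice bonds.
- By induction in (3), there are at most $3^{L|\mathcal T|}$ diagrams.
- The first diagram is the star formed by $y$ and its children. The others occur only if two particles share a site. Given the shape of $\mathcal T$, this has probability at most $s|\mathcal T|^2$.

### C. Properties of the corrected equation

Let $\lambda=(\lambda_t)$ be a survival function that does not depend on position. The features just listed give
$$\Phi_t[\lambda]=F(\bar c,\lambda_{t-1})+O(s),\qquad \partial_{\bar c}\Phi_t=F_c+O(s),$$
$$\kappa_{t,j}:=\frac{\partial\Phi_t}{\partial\lambda_{t-j}}=1_{j=1}F_\lambda+O(s\gamma_j).\tag{4}$$
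The factor $\gamma_j$ appears because a delay $j$ requires $|\mathcal T|>j$. For the same reason, the explicit dependence of $\Phi_t$ on $t$ is $O(s\gamma_t)$.

A diagram is affine in the survival function of each input, and its first and mixed second differences are bounded. Write $U=\lambda+v$ and change the inputs one at a time. We obtain
$$|\Phi_t[U]-\Phi_t[\lambda]|\le\sum_{j\ge1}\gamma_j\sum_{i=1}^RD^i|v_{t-j}|,\tag{5}$$
$$\Big|\Phi_t[U]-\Phi_t[\lambda]-\sum_{j\ge1}\Pi_{t,j}v_{t-j}\Big|\le\sum_{j\ge1}\gamma_j\sum_{i=1}^RD^i(v_{t-j}^2).\tag{6}$$

The convolution kernel $\Pi_{t,j}$ has total mass $\kappa_{t,j}$ and is invariant under the lattice symmetries. It is supported on points with $|x|_1\le\min(j,R)$ and $|x|_1\equiv j \pmod 2$. The star contributes a multiple of $D$ to $\Pi_{t,1}$. The remaining part of each $\Pi_{t,j}$ has $\ell^1$ norm at most $s\gamma_j$.

The same statements hold for $\Phi^*$, with $\psi_k(\bar c\lambda)$ in place of $F$.

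## IV. EXPANSION IN POWERS OF s

### A. The static equation

Replace every value of $U$ by one constant $\lambda$, and evaluate each diagram by its $t$-independent rule. This turns $\Phi$ and $\Phi^*$ into functions $\phi(c,\lambda)$ and $\phi^*(c,\lambda)$.

Suppose $\mathcal T$ has $n$ edges. Its diagrams are determined by which steps use the same coordinate axis, and with what relative signs. A pattern that uses $m$ axes has probability
$$s^{n-m}\prod_{i<m}(1-2is).$$
There are at most $(2n^2)^{n-m}$ such patterns. Summed over all patterns, the absolute coefficients of $s^j$ are therefore at most $(3n^2)^j$. The remainder at order $L$ is $O(n^{2L}s^L)$: use the geometric series if $6n^2s\le1$, and the trivial bound otherwise.

For $\lambda$ in a bounded complex set, each diagram is bounded by $C^n$. Summing over trees, we obtain entire functions $\phi_j$ such that
$$\phi=F+\sum_{1\le j<L}s^j\phi_j(c,\lambda)+O(s^L).\tag{7}$$
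This holds locally uniformly, together with derivatives, and similarly for $\phi^*$.

By (1) and the implicit function theorem, the truncated equation $\lambda=\phi$ determines $c$ as an analytic function of $(\lambda,s)$. This function has a nondegenerate minimum in $\lambda$. Its minimum value $c^{(M)}(s)$ is analytic, with $c^{(M)}(0)=c_B$.

The larger root is analytic in $s$ and $w=(c-c^{(M)})^{1/2}$. This holds for $w^2\le2\epsilon_0$ and small $s$, where $\epsilon_0$ is fixed by the Bethe equation alone. Substituting the root into the truncated $\phi^*$ defines $\Theta(s,w)$. By (1), $\Theta(0,w)=\theta_B+Aw+O(w^2)$.

Restoring the remainder in (7) moves the threshold by $O(s^L)$. It moves the larger root, which we call $\lambda_+$, by $O(s^{L/2})$.

### B. The recursion in time

From now on $\lambda_t$ denotes the solution of
$$\lambda_t=\Phi_t[\lambda]\quad(t\ge1),\qquad\lambda_t=1\quad(t\le0).\tag{8}$$
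We follow it up to the first time $t_a$ at which $\lambda_t<a$. Choose $0<\rho<1/2$ with $F_\lambda\ge2\rho$ on $[a,1]$.

**Lemma 1.** *Let $h_{t+1}=\sum_j\kappa_jh_{t+1-j}$, where $\kappa_1\ge2\rho-O(s)$ and $|\kappa_j|\le s\gamma_j$ for $j\ge2$. Suppose $|h_{t-j}|\le2\rho^{-j}h_t$ for all $j\ge0$. Then $h_{t+1}\ge\rho h_t$, and the same condition holds at time $t+1$.*

*Proof.* The terms with $j\ge2$ add up to $O(s)h_t$. This gives the first claim, and the second follows from it. ∎

The decrements $\Delta_t=\lambda_{t-1}-\lambda_t$ obey such a recursion, with an extra source $O(s\gamma_t)$. Since $\Delta_1$ is bounded below, we have inductively $\Delta_t\ge\rho^t/C$. The source is therefore also $O(s)\Delta_t$, and $\Delta_{t+1}\ge\rho\Delta_t>0$.

It follows that replacing the earlier values of $\lambda$ by $\lambda_t$ changes $\Phi_{t+1}$ by $O(s)\Delta_{t+1}$. Hence
$$\lambda_t-\lambda_{t+1}=(1+O(s))\,\big[\lambda_t-\phi(\bar c,\lambda_t)\big]\qquad(t<t_a).\tag{9}$$

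*Above the threshold.* Let $s^M\le\bar c-c^{(M)}\le2\epsilon_0$. On $[\lambda_+,1]$,
$$(\lambda-\lambda_+)^2/C\le\lambda-\phi\le(1-\rho)(\lambda-\lambda_+).$$
The left inequality comes from convexity near $\lambda_B$ and positivity away from it. By (9), $\lambda_t$ never crosses $\lambda_+$, and $\lambda_t-\lambda_+=O(1/t)$. Therefore $t_a=\infty$ and
$$\Phi_t^*[\lambda]=\Theta\big(s,(\bar c-c^{(M)})^{1/2}\big)+O(1/t+s^{L/2}).\tag{10}$$

*Below the threshold.* Let $s^M\le c^{(M)}-\bar c\ll1$. The recursion spends $O(1)$ steps outside any fixed neighborhood of $\lambda_B$. Inside it, the bracket in (9) is
$$\alpha_2x^2+\alpha_1(c^{(M)}-\bar c),$$
where $x$ is the distance from its minimum. The relative error tends to zero as $d\to\infty$ and the neighborhood shrinks. Integrating the reciprocal gives
$$t_a=(1+o(1))\,A'\,(c^{(M)}-\bar c)^{-1/2}.\tag{11}$$
Since $\psi_k\le\psi_{k-1}$, we also have $\Phi^*_{t_a}[\lambda]\le a+O(s)$.

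### C. Linear response

Let $g(t,t')$ be the Green function of the recursion $h_t=\sum_j\kappa_{t,j}h_{t-j}$. Thus $g(t',t')=1$, and $g(t,t')=0$ for $t<t'$. By Lemma 1, $g\ge0$ up to time $t_a$. Differentiating (8) gives
$$\partial_{\bar c}\lambda_t=\sum_{t'=1}^tg(t,t')\,\partial_{\bar c}\Phi_{t'}\ge C^{-1}\sum_{t'=1}^tg(t,t').$$

By induction on $t$, the values of $\bar c$ for which $t\le t_a$ form an upper interval. On it $\lambda_t$ is increasing and lies in $[0,1]$. Integrate the last inequality over $\bar c$ and sum over $t\le T$. We find that every interval of length $s^M$ contains a $\bar c$ for which
$$\sum_{t'}g(t,t')\le Cz^{2M}\qquad\text{for all }t\le\min(T,t_a).\tag{12}$$
We call such a $\bar c$ *admissible*.

Let $\mathcal G(t,t')$ be the Green kernel of the spatial recursion $v_t=\sum_j\Pi_{t,j}v_{t-j}$. The kernels $\Pi_{t,j}$ need not be positive. Nevertheless, Appendix B shows that a nonuniform perturbation grows no faster than a uniform one.

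**Lemma 2.** *For $t\le\min(T,t_a)$, we have $\|\mathcal G(t,t')\|_1\le2g(t,t')$.*

## V. EQUATION OF STATE ON THE HYPERCUBIC LATTICE

A rare region in which $U$ is too small could grow and spoil the expansion. We must therefore control $U$ everywhere at once. We do this by showing that the local equation remains valid after conditioning on a very unlikely event. We then combine it with linear stability and a continuity argument, in the manner of the local laws of random matrix theory [11].

### A. The local equation

Give each bond an independent exponential label of rate $s$. Let $\omega_c$ consist of the bonds with label at most $c$. Fix $\bar c$ and $0\le t<\min(T,t_a)$. Call a configuration *regular* if
$$D^\ell|U_{t'}-\lambda_{t'}|\le2\eta\qquad\text{at every site, for all }t'\le t.$$

Let $J\subset[\bar c-s^K,\bar c+s^K]$ be an interval of length $\delta$. Let $\mathcal E$ be an event such that:

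1. $P(\mathcal E)\ge e^{-d^2}$.
2. $\mathcal E$ is unaffected by moving labels within $J$.
3. On $\mathcal E$, the configuration $\omega_c$ is regular for all $c\in J$.

Let $\mathbb E$ denote expectation when $c$ is uniform in the middle third of $J$ and $\omega=\omega_c$ is conditioned on $\mathcal E$. All growth is independent of $c$ and $\omega$. For a random field $X$, put
$$\|X\|=\max_x\mathbb E\,(D^\ell|X|)(x).$$
Convolution with a kernel multiplies this norm by at most the kernel's $\ell^1$ norm.

**Proposition 1.** *For $1\le t'\le t+1$,*
$$\|U_{t'}-\Phi_{t'}[U]\|+\|U^*_{t'}-\Phi^*_{t'}[U]\|=O(s^L).$$

In the proof, lifetimes are capped at $t+1$, and all growth starts from a site $y$ with law $D^\ell(x,\cdot)$. The estimates are uniform in $x$, so they also cover starting laws $D^j(x,\cdot)$ with $j\ge\ell$.

Call a quantity *negligible* if its mean absolute value is $O(s^{K/C_1-C_1})$, where $C_1$ depends only on $M$. This property survives square roots and multiplication by $d$ or $T$. For bounded quantities it also survives multiplication by $C^{|\mathcal T|}$, by the Cauchy–Schwarz inequality. We write $\approx$ when two laws differ negligibly in total variation.

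Appendix A proves the following two lemmas.

**Lemma 3.** *If $\pi$ is a ball of bounded depth and $j$ is bounded, then $\langle\pi\rangle\approx E\langle\pi^{+j}\rangle$. The expectation is over the further growth only. The root may be supported or not.*

**Lemma 4.** *Let a site $b$ and a set $Z$ be produced from $y$ by growth of bounded depth. Let $\beta$ be an independent ball of depth $2\ell$ rooted at $b$. Outside a negligible event, if $Z\cap\beta=\emptyset$, the supported site $b$ has the same lifetime in $\omega^\beta$ whether $Z$ is pinned or deleted.*

*Proof of Proposition 1.* Use the notation of Sec. III B, and extend the balls $\beta_b$ independently to depth $2\ell$. Let $Z_b$ consist of the interior of $\pi'$ and all the extended balls other than that of $b$.

By (2), the event that the added layers of the ball at $b$ meet $Z_b$ is negligible. Suppose that this does not happen for any $b$, and that $\mathcal C$ does not occur. The extended balls and $\pi'$ then make up $(\pi'')^{+\ell}$.

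Compare the culling in $\omega$ overwritten by this whole patch with the culling in $\omega$ overwritten only by the extended ball at $b$. In the second process $b$ is supported. As long as the neighbor of $b$ in $\pi'$ is present, both processes lie, outside $Z_b$, between the two processes of Lemma 4. Once that neighbor is gone, $b$ no longer affects the interior of $\pi'$.

Thus $\langle\pi''\rangle\approx\pi'(\langle\beta_b\rangle)$ off $\mathcal C$. By Lemma 3, $\langle\pi\rangle\approx E\langle\pi''\rangle$. On $\mathcal S$, independence, multilinearity and Lemma 3 give
$$E\big[\pi'(\langle\beta_b\rangle)\,\big|\,\pi'\big]=\pi'\big(E\langle\beta_b\rangle\big)\approx\pi'(\langle b\rangle).$$
The complement of $\mathcal C$ is $\mathcal S\setminus\mathcal C$. Combining these statements,
$$\langle\pi\rangle\approx E\Big[1_{\mathcal S}\,\pi'(\langle b\rangle)+1_{\mathcal C}\langle\pi''\rangle-1_{\mathcal S\cap\mathcal C}\,\pi'(\langle\beta_b\rangle)\Big].\tag{13}$$

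Subtract (3) from (13), and replace the factors in the last term one at a time. The diagram count of Sec. III B gives $\|\mathcal D_i(\pi)\|_{TV}\le C^{|\pi|}$. Given the tree shapes, a collision costs a factor $s$ times a squared size. Induction on $i$ therefore gives
$$\|\langle\pi\rangle-\mathcal D_i(\pi)\|_{TV}\le s^iC_i^{|\pi|}+\text{negligible}.$$
Every patch met in this induction is a ball of bounded depth rooted at a particle of $\mathcal T$, so the lemmas apply to it.

Now take $i=L$ and $\pi=y$, and choose $K$ so large that the negligible terms are $O(s^L)$. ∎

### B. Propagation in time

**Proposition 2.** *If $\bar c$ is admissible, then $\theta_t(\bar c)=\Phi^*_t[\lambda]+O(\eta)$ for $1\le t\le\min(T,t_a)$.*

*Proof.* First keep the setting of Sec. V A, and put $v=U-\lambda$. For $t'\le t$, combine Proposition 1 with (5) and iterate $\ell$ times. The remaining terms have the form $D^i|v|$ with $i\ge\ell$, and regularity bounds each by $2\eta$. Hence
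$$|v_{t'}|\le C\eta+r_{t'},\qquad \|r_{t'}\|=O(s^L).$$
Since $|v|\le1$, it follows that $\|v_{t'}^2\|\le C(\eta^2+s^L)=O(s^{6M})$.

By (6), $v$ solves the linear spatial recursion up to time $t+1$ with a source of norm $O(s^{6M})$. Lemma 2 and (12) then give
$$\|v_{t+1}\|=O(s^{4M})<\eta.\tag{14}$$

We now give up a small interval of $c$ at each round. Put $c_t^\pm=\bar c\pm(T+1-t)\delta$. Let $\mathcal R_t$ be the event that, at all sites and for all $t'\le t$,
$$D^\ell\big(\lambda_{t'}-U_{t'}(\omega_{c_t^-})\big)_+\le\eta,\qquad D^\ell\big(U_{t'}(\omega_{c_t^+})-\lambda_{t'}\big)_+\le\eta.\tag{15}$$
The event $\mathcal R_0$ is certain. By monotonicity, $\mathcal R_t$ makes $\omega_c$ regular throughout $[c_t^-,c_t^+]$. It also implies all the conditions of $\mathcal R_{t+1}$ with $t'\le t$.

Let $\mathcal E$ be the event that $\mathcal R_t$ holds but the first condition of $\mathcal R_{t+1}$ fails at time $t+1$ at a given site $x$. Take $J=[c_t^-,c_{t+1}^-]$. Conditions 2 and 3 of Sec. V A hold.

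On $\mathcal E$ the failure persists for every $c\in J$, because $U$ is increasing. So $\|v_{t+1}\|\ge\eta$, contrary to (14). Condition 1 must therefore be false, that is, $P(\mathcal E)<e^{-d^2}$.

The second condition in (15) is treated in the same way, with $J=[c_{t+1}^+,c_t^+]$. Consequently
$$P(\mathcal R_t)\ge1-2TVe^{-d^2}=1-o(\eta).$$

Finally, take $\mathcal E=\mathcal R_t$, and let $J$ be either interval of length $\delta$ with endpoint $\bar c$. Overwriting by a ball grown at parameter $c$ preserves the law of $\omega_c$. Thus the unconditioned mean of $U^*_{t+1}$ is $\theta_{t+1}(c)+O(s^K)$.

By Proposition 1 and (5), the average of $\theta_{t+1}$ over the middle third of $J$ is $\Phi^*_{t+1}[\lambda]+O(\eta)$. The value $\theta_{t+1}(\bar c)$ lies between these two averages. ∎

### C. The transition

The density $\theta_t(c)$ increases with $c$ and decreases with $t$. Every $c$ has admissible values within $s^M$ on both sides. Proposition 2 therefore transfers (10) and (11) to the lattice.

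At time $z^M$, the density is at most $a+o(1)$ at $c^{(M)}-2s^M$. It is at least $\theta_B-o(1)$ at $c^{(M)}+2s^M$. For any $M'>M$, the construction at order $M'$ gives the same two statements at $c^{(M')}\mp2s^M$. Hence
$$|c^{(M')}-c^{(M)}|\le4s^M$$
for large $d$.

The Taylor coefficients of these analytic functions thus agree below order $M$, and they define a single series. By Borel's lemma we can choose $c_*(d)$ asymptotic to it. The functions $c^{(M)}$ do not depend on $a$.

Given $N$ and $N'$, take $M=2N'$. A shift of $O(s^M)$ in $\epsilon$ changes $\sqrt\epsilon$ by $O(s^N)$. Equation (10) now proves (b).

For $\epsilon\le-s^N$, Eq. (11) and monotonicity show that the density is at most $a+o(1)$ by time $O(z^{N/2})$. Since $a$ is arbitrary, this proves (a).

The density stays above $\theta_B/2$ until $\lambda_t$ has passed through a small fixed neighborhood of $\lambda_B$. This happens $O(1)$ steps before $t_a$, so (11) also proves (d).

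## VI. THE SUSCEPTIBILITY

Since $dp/dc=s(1-p)$, we have $\chi_t=(c+O(s))\,d\theta_t/dc$. By (b), the average of $d\theta_t/dc$ over $[c,c+s^N]$ is
$$\frac{\Theta(s,\sqrt{\epsilon+s^N})-\Theta(s,\sqrt\epsilon)}{s^N}+O(1)=(1+o(1))\frac{A}{2\sqrt\epsilon}.$$
This proves the first statement of (c).

For the second, work on the torus. The variable $\sum_x\nu_t(x)$ has variance $VS_t$. By Russo's formula and symmetry, its covariance with each of the $dV$ bond variables is $(1-p)\chi_t/d$. The centered bond variables are orthogonal and have variance $p(1-p)$. Bessel's inequality gives
$$S_t\ge\frac{1-p}{d\,p}\,\chi_t^2=\Big(\frac2c+O(s)\Big)\chi_t^2.$$
Averaging over the window and using Jensen's inequality completes the proof of the theorem. ∎

## VII. CONCLUSION

The identity behind the coincidence is Russo's formula. Differentiating $\lambda_+=\phi(c,\lambda_+)$ gives
$$\frac{d\lambda_+}{dc}=\frac{\phi_c}{1-\phi_\lambda}.$$
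The susceptibility therefore contains a geometric series of ratio $\phi_\lambda$. This ratio reaches 1 exactly where the solution of the equation of state ends. What requires proof is that a regular scalar equation of state exists to every order and that the lattice follows it.

Our series is also the one obtained by expanding in $1/d$ first and letting $t\to\infty$ afterwards, as one does in perturbation theory. At fixed $t$, Proposition 2 identifies the coefficients of $\theta_t$ below order $M$ with those generated by (8). At order $s^n$, Eq. (8) reads
$$\lambda_{t,n}=F_\lambda\,\lambda_{t-1,n}+\text{terms built from lower orders}.$$
For $c_B<c<c_B+\epsilon_0$, the multiplier tends to a limit below 1, and the memory in the other terms decays faster than exponentially. By induction on $n$, each coefficient converges to that of the static solution.

The agreement found in Ref. [6] through third order thus holds at every order. We have not evaluated the coefficients $c_n$. For the two-point sum $S_t$ we have proved only the lower bound in (c).

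## VIII. DISCUSSION

The $k$-core is contained in the set of sites present at any time. The upper bounds in (a) and (b) therefore apply to it as well.

Our lower bounds do not extend to $t=\infty$, because each round uses up an interval of $c$ of length $\delta$. References [7–9] suggest that this restriction is real, and that rare voids eventually destroy the dense state near $c_*(d)$. The theorem shows that no such mechanism acts within any polynomial number of rounds.

If that picture is right, $c_*(d)$ is the end point of a metastable branch, of the kind seen numerically in Ref. [7]. The lifetime of this branch, and the nature of the transition at fixed $d$ and $t=\infty$, are not determined by our argument.

## APPENDIX A: RESAMPLING UNDER THE CONDITIONED MEASURE

Let $q(\omega)=P(\mathcal E\mid\omega_c=\omega)/P(\mathcal E)$. Let $E$ denote unconditioned expectation at parameter $c$. For a set $\Lambda$ of bonds, let $E_\Lambda$ average over those bonds, and put
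$$I_\Lambda(\varphi)=E|\varphi-E_\Lambda\varphi|.$$

### 1. An entropy bound

Let $f$ be a fixed increasing function with values in $[0,1]$. Let $\Lambda$ be random and independent of $c$ and $\omega$. We claim that, on average over $c$ and $\Lambda$,
$$I_\Lambda(qf)\le Cd^2\delta^{-1}\Big(\sum_eP(e\in\Lambda)^2\Big)^{1/2}.\tag{A1}$$

Let $Q=P(\,\cdot\mid\mathcal E)$, and let $j_e$ indicate that the label of $e$ lies in $J$. Under $P$, given $\omega$, the $j_e$ are independent with means $m_e\ge\delta s/4$. By condition 2, the function
$$q_e=\frac{P(\mathcal E\mid\omega,\,j_e=1)}{P(\mathcal E)}=q\,\frac{Q(j_e=1\mid\omega)}{m_e}$$
does not depend on $\omega_e$.

The relative entropy of $Q$ with respect to $P$ is at most $d^2$. The chain rule and Pinsker's inequality give
$$\sum_eE_Q\big(Q(j_e=1\mid\omega)-m_e\big)^2\le d^2/2.$$
Hence $\sum_e(E|q-q_e|)^2\le Cd^2/(\delta s)^2$.

Let $\nabla_ef\ge0$ be the change in $f$ when $e$ goes from vacant to occupied. Compare $qf$ with $q_e$ times the value of $f$ at $\omega_e=0$. The latter product does not depend on $\omega_e$, so
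$$I_e(qf)\le2E|q-q_e|+\frac{8}{\delta s}E_Q[j_e\nabla_ef].$$

Under $Q$, given $j_e=1$ and the other labels, the label of $e$ has density at least $1/(2\delta)$ on $J$. The total increase of $f(\omega_c)$ across $J$ is at most 1. Therefore
$$\sum_e\int_JE_Q[j_e\nabla_ef]\,dc\le2\delta.$$
So the $c$-averages of the numbers $I_e(qf)$ have $\ell^2$ norm at most $Cd^2/\delta$. Since $I_\Lambda\le\sum_{e\in\Lambda}I_e$, the Cauchy–Schwarz inequality proves (A1).

### 2. Proof of Lemma 3

Let $\omega'$ be $\omega$ with the bonds of $\Lambda$ redrawn at parameter $\bar c$. The operator $E_\Lambda$ is self-adjoint, and $|c-\bar c|\le s^K$. Thus, for $|h|\le1$,
$$\big|E\,\varphi(\omega)[h(\omega)-h(\omega')]\big|\le I_\Lambda(\varphi)+2|\Lambda|s^{K+1}E|\varphi|.\tag{A2}$$
Each growth step is such a redrawing.

Condition on $\pi$ and fix a time. Let $f_i(\omega)$ be the probability that the root is present at that time in $\omega^{\pi^{+i}}$. Each $f_i$ is increasing. For $X=f_\ell-f_{\ell+j}$ we have
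$$E[qX^2]=\sum_{i=\ell}^{\ell+j-1}E[qX(f_i-f_{i+1})].$$

Apply (A2) with $\varphi=qX$, taking for $\Lambda$ the bonds drawn in step $i+1$. By (2), $P(e\in\Lambda)\le C|\pi|s^{\ell/2}$. Also $E|\Lambda|\le C|\pi|z$. By (A1) and the choice of $\ell$, we get $\mathbb EX^2=O(s^K)$. Summing over at most $T$ times proves the lemma. ∎

We also need a consequence of the spread of $y$. Let $\Lambda$ be the set of bonds touching the sites produced by any bounded-depth growth from $y$. Translation covariance gives
$$P(e\in\Lambda)\le(\max D^\ell)\,E|\Lambda|\le Czs^{\ell/2}.$$
So $I_\Lambda(q)$ is negligible, by (A1) with $f=1$. By (A2), overwriting $\omega$ with such a growth, one step at a time, changes the $\mathbb E$-mean of any bounded function negligibly. We call this *resampling*.

### 3. Proof of Lemma 4

Fix $t'\le t+1$. Let $f(\omega)$ indicate that the supported site $b$ is present at time $t'$ in $\omega^\beta$. Write $f_Z$ and $f^Z$ for its values with $Z$ deleted and with $Z$ pinned. We must show that $f^Z-f_Z$ is negligible on the event $Z\cap\beta=\emptyset$.

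*Step 1: moving the pinning to a widely spread set.* Choose an even $n$ with $z^{2\ell+4}\delta^{-1}s^{n/4}\le s^K$. Grow for $n$ steps from $Z$, never drawing a bond that touches the interior of $\beta$. Let $Y\supset Z$ be the resulting interior and $W$ the boundary. Let $\Lambda$ be the set of bonds with an endpoint within lattice distance $2\ell$ of $W$.

We discard three negligible events.

- The growth meets $\partial\beta$. It is contained in an unrestricted growth from $Z$ that is independent of $\beta$. By (2), a given site lies in $\partial\beta$ with probability $O(s^\ell)$.
- $\Lambda$ touches $\beta$. Given $\beta$ and $Z$, a site lies in $W$ with probability $O(|Z|s^{n/2})$.
- $|Y|+|W|>\epsilon_1\log d$, where $\epsilon_1>0$ is any fixed number. These sizes have all exponential moments.

We choose $\epsilon_1$ so small that every factor $C^{|Y|}$ or $C^{|W|}$ below is at most $d$.

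By resampling, we may overwrite $\omega$ with this growth. The set $Y$ then communicates with the rest only through $W$. Let $\omega-Y$ be $\omega$ with all bonds touching $Y$ vacated. After the overwriting, monotonicity gives
$$f^Z\le f^W(\omega-Y),\qquad f_Z\ge f(\omega-Y).$$
It therefore suffices to bound $h(\omega-Y)$, where $h=f^W-f$.

The set $\Lambda'$ of bonds touching $Y$ is entirely vacant with probability at least $e^{-c|Y|}$. Replace $q$ by $E_{\Lambda'}q$, use this lower bound, and restore $q$. This gives
$$E[q\,h(\omega-Y)]\le e^{c|Y|}\big(E[qh]+2I_{\Lambda'}(q)\big).$$
We are left to show that $E[qh]$ is negligible.

*Step 2: imitating the pinning with bonds.* The configuration $\omega$ is regular. By resampling, so is $\xi=\omega^\beta$, outside a negligible event.

At each $w\in W$, attach a $k$-ary tree of depth $\ell$, embedded by independent random steps. At each of its leaves $x$, attach an independent ball $\beta_x$ of depth $\ell$. Let $H\subset\Lambda$ be the set of all these bonds.

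Call $H$ *proper* if it is a forest of disjoint, injectively embedded trees, one for each $w$, in which every ball has at most $C_0$ sites. Call it *successful* if, in addition, every leaf $x$, when supported, is present at time $t$ in $\xi^{\beta_x}$.

Since $\lambda_t\ge a$ and $\xi$ is regular, a leaf has $U_t(x)\ge a/2$ in $\xi$, except with probability $4\eta/a$. Take $C_0$ so large that a ball exceeds that size with probability below $a/4$. Construct the trees one after another. Each meets itself, an earlier tree, or another point of $W$ with probability $O(s|W|)=o(1)$. Thus $H$ is successful with probability at least $C^{-|W|}$.

If $H$ is successful, every vertex of the $k$-ary trees stays present in $\xi\cup H$ up to time $t$. To see this, use induction on time. Each nonleaf has $k$ present children, and each leaf receives its support from its parent.

Hence $f(\omega\cup H)\ge f^W(\omega)$ on success. Up to a negligible term,
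$$E[qh]\le C^{|W|}\,E\big[q\,(f(\omega\cup H)-f(\omega));\ H\text{ proper}\big].\tag{A3}$$

*Step 3: the added bonds have little effect.* A given proper forest $H_0$ has probability at most $C^{|W|}p^{|H_0|}$. For $H_0\subset\omega_1$,
$$P(\omega\cup H_0=\omega_1)=p^{-|H_0|}P(\omega=\omega_1).$$
So the law of $\omega\cup H$, restricted to proper $H$, has density at most $C^{|W|}2^m$. Here $m$ counts the occupied bonds reached within $2\ell$ steps from $W$.

This bound depends only on the bonds in $\Lambda$. Comparison with a branching process shows that its second moment is at most $C^{|W|}$.

Put $\bar q=E_\Lambda q$ and $X=E[\bar q\,|f-E_\Lambda f|]$. Then
$$X\le I_\Lambda(qf)+2I_\Lambda(q).$$
Neither $\bar q$ nor $E_\Lambda f$ changes when $H$ is added. By the Cauchy–Schwarz inequality, the expectation in (A3) is at most
$$I_\Lambda(q)+X+C^{|W|}\sqrt X.$$

Given $\beta$ and $Z$, the function $f$ is fixed and
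$$\sum_eP(e\in\Lambda)^2\le C|Z|^2z^{4\ell+1}s^{n/2}.$$
By (A1) and the choice of $n$, all three terms are negligible. Summing over $t'$ proves the lemma. ∎

## APPENDIX B: NONUNIFORM PERTURBATIONS

We first show that many random walk steps erase the difference between symmetric short-range kernels of the same mass and parity.

Let $\mu$ be a law on $i$-tuples of lattice steps, with $i\le R$. Assume it is invariant under reordering and under the lattice symmetries. Let $P_\mu$ be the law of the sum of the steps.

Among $n+i$ independent uniform steps, replace a uniformly chosen set of $i$ by a sample from $\mu$. The sum then has law $D^nP_\mu$. The density of the new sequence with respect to the old one is the average of $z^i\mu$ over all $i$-element subsets.

Two terms of this average that share at most one step are uncorrelated, because each single step is uniform under $\mu$. If they share $l\ge2$ steps, their covariance is at most $z^{l-1}$. Two random subsets share $l$ steps with probability $O((n+1)^{-l})$. Bounding the $L^1$ distance by the standard deviation of the density, we obtain
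$$\|D^nP_\mu-D^{n+i}\|_1\le Cb_n,\qquad b_n=\min\Big\{1,\Big(\sum_{l=2}^R\frac{z^{l-1}}{(n+1)^l}\Big)^{1/2}\Big\}.\tag{B1}$$

Split the sum over $n$ at $z^{1-1/(2R)}$ and at $z$. This gives
$$\sum_{n\le T}b_n\le C\big(z^{1-1/(2R)}+z^{3/4}+z^{1/2}\log T\big)=o(z).\tag{B2}$$

Equation (B1) applies to the uniform law on the symmetry orbit of any point with $|x|_1=i$. It also applies to a pair of opposite steps, which gives $\|D^n-D^{n+2}\|_1\le Cb_n$.

Put $\Pi'_{t,j}=\Pi_{t,j}-\kappa_{t,j}D^j$. The star cancels in this difference. Decomposing the rest into orbits and using the parity of its support, we get
$$\|D^n\Pi'_{t,j}\|_1\le s\gamma_jb_n.\tag{B3}$$

Next we need an inequality for the scalar Green function. For $t'\le u\le t$, Lemma 1 gives $g(u-j,t')\le\rho^{-j}g(u,t')$. Hence
$$g(\cdot,t')-\tfrac12g(u,t')\,g(\cdot,u)$$
satisfies the hypothesis of Lemma 1 at time $u$, and it stays nonnegative afterwards. It follows that
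$$g(t,u)\,g(u-j,t')\le2\rho^{-j}g(t,t').\tag{B4}$$

Finally, Duhamel's formula reads
$$\mathcal G(t,t')=g(t,t')D^{t-t'}+\sum_{t'<u\le t}\ \sum_{j\ge1}g(t,u)\,D^{t-u}\,\Pi'_{u,j}\,\mathcal G(u-j,t').$$
Assume Lemma 2 at earlier times. By (B2)–(B4),
$$\|\mathcal G(t,t')\|_1\le g(t,t')\Big(1+4s\sum_j\rho^{-j}\gamma_j\sum_{n\le T}b_n\Big)=(1+o(1))\,g(t,t').$$
This closes the induction and proves Lemma 2. ∎
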